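\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}{\medskip\noindent{\bf Definition.} }{\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Real $k$-flats tangent to hypersurfaces in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{tangents, hypersurfaces, quadrics, ellipsoids, enumerative geometry,
real solutions, Grassmannian, Wronskian}

\begin{abstract}
Let $1\le k\le n-2$. If the Grassmannian of $k$-planes in $\P^n$ has dimension
$d$ and degree $\#_{k,n}$, then general hypersurfaces of degrees
$m_1,\dots,m_d\ge2$ have $N=\#_{k,n}\prod_i m_i(m_i-1)^k$ common tangent
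$k$-planes. We show that the number of real ones can be any even number from $0$
to $N$. In particular the problem is fully real, which Sottile and Theobald proved
for quadrics. Full reality extends to complete intersections and to higher contact
with quadrics. For quadrics we also prove their conjecture on signatures, attain
the maximum with pairwise disjoint congruent ellipsoids, and give explicit
examples in all dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

The number of complex solutions of an enumerative problem is the same for all
general data. The number of real solutions is not, and Fulton~\cite{Fu96} asked
how large it can be. A problem is \emph{fully real} if some real instance has as
many distinct solutions as a general complex instance, and all of them are real.

For linear conditions on $k$-planes in $\P^n$ the answer is known. The
Grassmannian $\G_{k,n}$ has dimension and degree
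\[
  d\ =\ (k+1)(n-k)\,,\qquad
  \#_{k,n}\ =\ \frac{1!\,2!\cdots k!\;d!}{(n-k)!\,(n-k+1)!\cdots n!}\,,
\]
so that $d$ general $(n{-}k{-}1)$-planes have $\#_{k,n}$ transversal $k$-planes.
Sottile~\cite{So99} proved that this problem is fully real, Vakil~\cite{Va}
extended this to all Schubert problems, and Mukhin, Tarasov, and
Varchenko~\cite{MTV} showed that flags osculating the moment curve give explicit
instances.

Less is known for nonlinear conditions. Sottile~\cite[\S 11]{So97} treated
$(n{-}2)$-planes meeting rational normal curves. Sottile and Theobald~\cite{ST}
proved that all $2^d\#_{k,n}$ common tangent $k$-planes of $d$ quadrics can be
real. They obtained all indefinite signatures for $k<n/2$, conjectured the same for
every $k$, and gave explicit quadrics for $(k,n)=(1,3)$. Later work studies the
average number of flats tangent to convex hypersurfaces~\cite{KL} and problems
in which the quadric is the unknown~\cite{BFS}. We determine all possible numbers
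of real common tangent $k$-flats, for hypersurfaces of arbitrary degrees.

\begin{theorem}\label{T:main}
Let $1\le k\le n-2$ and $m_1,\dots,m_d\ge2$. General hypersurfaces of degrees
$m_1,\dots,m_d$ in $\P^n$ have
\[
   N\ =\ \#_{k,n}\cdot\prod_{i=1}^d m_i(m_i-1)^k
\]
common tangent $k$-planes. For every even $R$ with $0\le R\le N$ there are smooth
real hypersurfaces of these degrees with exactly $N$ distinct common tangent
$k$-planes, none at infinity, of which exactly $R$ are real. Each hypersurface of
degree $2$ may be given any prescribed indefinite signature.
\end{theorem}

No other value of $R$ is possible, as $N$ is even and nonreal solutions come in
pairs. The main theorem of~\cite{ST} is the case $m_1=\dots=m_d=2$, $R=N$. The
last assertion contains \cite[Conjecture~7]{ST}. (By itself, that conjecture can
also be reduced to the case $k<n/2$ by passing to dual quadrics.) Here are some
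values of $N$ for lines tangent to $2n-2$ hypersurfaces of the same degree $m$.
\[
\begin{tabular}{|c||c|c|c|}\hline
 $n$   & 3 & 4 & 5\\\hline\hline
 $m=2$ & 32 & 320 & 3584\\\hline
 $m=3$ & 2592 & 233280 & 23514624\\\hline
 $m=4$ & 41472 & 14929920 & 6019743744\\\hline
\end{tabular}
\]

Full reality holds for a larger class of problems. A $k$-plane $U$ is
\emph{tangent} to a smooth variety $X\subset\P^n$ if $U$ and $T_xX$ fail to span
$\P^n$ for some $x\in U\cap X$. Consider the following conditions on $U$.
\begin{enumerate}
\item[(a)] $U$ is tangent to a smooth complete intersection of a given multidegree
and of codimension $c\le k+1$, which is not a linear space unless $c=k+1$.
\item[(b)] The restriction of a nondegenerate quadratic form to $U$ has corank at
least $r$, where $1\le r\le\min\{k+1,n-k\}$.
\item[(c)] $U$ satisfies a Schubert condition.
\end{enumerate}

\begin{theorem}\label{T:general}
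Let $0\le k\le n-1$. Every enumerative problem on $\G_{k,n}$ given by conditions
of types {\rm(a)}, {\rm(b)}, {\rm(c)} whose codimensions add up to $d$ is fully
real. In each condition {\rm(b)} the form may be given any signature $(p,q)$ with
$p,q\ge r$.
\end{theorem}

If $\min\{p,q\}<r$, then no real $k$-plane satisfies (b). For $r=k+1$ the condition
says that $U$ lies on the quadric. For instance, all $1024$ planes on an
intersection of three quadrics in $\P^8$ can be real.

The quadrics of~\cite{ST} are thickened $(n{-}k{-}1)$-flats, and two general such
flats meet when $2k+2\le n$. In geometric transversal theory one wants disjoint
convex bodies (see~\cite{ST08} for spheres in $\R^3$), and more strongly
\emph{$(k{-}1)$-separated} ones, meaning that no $(k{-}1)$-flat meets $k+1$ of
them~\cite{CGPPSW}. This restriction does not lower the maximum.

\begin{theorem}\label{T:ellipsoids}
For $1\le k\le n-2$ there are $d$ congruent, pairwise disjoint,
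$(k{-}1)$-separated solid ellipsoids in $\R^n$ with exactly $2^d\#_{k,n}$ complex
common tangent $k$-flats, all of them real. If congruence is not required, then
the number of real ones can be any even number from $0$ to $2^d\#_{k,n}$.
\end{theorem}

Section~\ref{S:prelim} collects the results we use. In Section~\ref{S:proof} we
prove Theorems~\ref{T:general} and~\ref{T:main}. The strategy of splitting a
multiple solution into real ones is that of Ronga, Tognoli, and Vust~\cite{RTV}
and of~\cite{So97,ST}, and degenerating cycles to Schubert varieties by a group
action goes back to Hirschowitz~\cite{Hi}. Section~\ref{S:ellipsoids} proves
Theorem~\ref{T:ellipsoids}. These proofs involve unspecified small parameters, so
in Section~\ref{S:explicit} we give explicit quadrics for all $(k,n)$, using a
formula of Karp and Purbhoo~\cite{KP}.

\section{Preliminaries}\label{S:prelim}

We write $\G=\G_{k,n}$ and identify a $k$-plane with a $(k{+}1)$-dimensional
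subspace of $V=\C^{n+1}$. For a subspace $F$ of dimension $n-k$, let
$\Omega(F)\subset\G$ be the hyperplane section consisting of those $U$ with
$U\cap F\neq0$. Transversality always includes smoothness at the points of
intersection.

General translates of subvarieties of $\G$ whose codimensions add up to $d$ meet
transversally~\cite{Kl}. Here and below, general position can be reached by
arbitrarily small real perturbations, because open sets of real parameters are
Zariski dense. By \emph{B\'ezout's theorem}~\cite[Example~12.3.1]{Fu98}, forms of
degrees $\delta_1,\dots,\delta_d$ in the Pl\"ucker coordinates define a subset of
$\G$ with at most $\#_{k,n}\prod\delta_i$ irreducible components. If it has that
many isolated points, then it has no other points, and these are simple solutions.

Let $e_0,\dots,e_n$ be a real basis of $V$ and let $I\subset\{0,\dots,n\}$ have
size $k+1$. The \emph{chart} of $I$ consists of the planes spanned by vectors
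\[
   e_i+\sum_{j\notin I}u_{ij}e_j\qquad(i\in I)\,.
\]
We collect the coordinates $u_{ij}$ with $j<i$ in a vector $y$, and those with
$j>i$ in a vector $z$. The length of $y$ is
$\|I\|:=\sum_{i\in I}i-\binom{k+1}{2}$. The set $\{y=0\}$ is a Schubert cell, and
we write $\sigma_I$ for the class of its closure. It is indexed in the usual way
by a partition of $\|I\|$. We call $\{z=0\}$ the \emph{slice} of $I$. The set
\[
   I_r\ :=\ \{0,1,\dots,k-r\}\cup\{k-r+2,\,k-r+4,\dots,k+r\}
\]
corresponds to the partition $(r,r-1,\dots,1)$. In particular
$I_0=\{0,\dots,k\}$, and $\sigma_{I_1}$ is the class of $\Omega(F)$.

\begin{proposition}[Vakil~\cite{Va}]\label{P:vakil}
If $\|J_1\|+\dots+\|J_s\|=d$, then there are $s$ real bases of $V$ for which the
Schubert cells of $J_1,\dots,J_s$ meet transversally in
$\int\sigma_{J_1}\cdots\sigma_{J_s}$ points, all real.
\end{proposition}

For a nondegenerate quadratic form $Q$, the variety $T_r(Q)\subset\G$ defined by
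(b) has codimension $\binom{r+1}2$ and class $2^r\sigma_{I_r}$~\cite{HT}. For a
variety $X$ as in (a), let $T(X)\subset\G$ be the set of tangent $k$-planes. Given
a multidegree $\mathbf m=(m_1,\dots,m_c)$ and $\nu\ge0$, put
\[
  \delta_\nu(\mathbf m)\ :=\ m_1\cdots m_c
  \sum_{a_1+\dots+a_c=\nu-c}(m_1-1)^{a_1}\cdots(m_c-1)^{a_c}\,,
\]
where the $a_i$ are nonnegative integers and $0^0=1$. This vanishes for $\nu<c$.
For $c=0$ it is $1$ if $\nu=0$ and $0$ otherwise. For a hypersurface,
$\delta_{k+1}(m)=m(m-1)^k$. Every point of a zero-dimensional manifold counts as a
nondegenerate critical point of any function. The next statement is classical;
see \cite[Ch.~3, \S2E]{GKZ} and \cite[\S4]{Ko}, and \cite{NR} for the number of
critical points.

\begin{proposition}\label{P:polar}
Let $X$ be as in {\rm(a)}, of multidegree $\mathbf m$. Then $T(X)$ is a
hypersurface of class $\delta_{k+1}(\mathbf m)\,\sigma_{I_1}$. Fix an affine
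$(k{+}1)$-space $B\subset\P^n$ and a nonconstant affine function $h$ on $B$. If
$X$ is general, then $h$ has exactly $\delta_{k+1}(\mathbf m)$ critical points on
the manifold $X\cap B$, with distinct critical values. The pencil of level sets
of $h$ meets $T(X)$ transversally, exactly at these values.
\end{proposition}

This gives the number $N$ of Theorem~\ref{T:main}.

In Sections~\ref{S:ellipsoids} and~\ref{S:explicit}, $V$ is the space of
polynomials in $t$ of degree at most $n$. For a basis $f_0,\dots,f_k$ of $U$ put
\[
   \Delta_I(\tau)\ :=\ \det\bigl(f_a^{(i)}(\tau)\bigr)_{0\le a\le k,\ i\in I}\,.
\]
For fixed $\tau$ these are Pl\"ucker coordinates of $U$. The \emph{Wronskian}
$W:=\Delta_{I_0}$ is a nonzero polynomial of degree at most $d$, and
$W'=\Delta_{I_1}$.

\begin{proposition}[Mukhin, Tarasov, Varchenko~\cite{MTV}]\label{P:MTV}
For distinct real $s_1,\dots,s_d$, the equations $W(s_1)=\dots=W(s_d)=0$ have
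exactly $\#_{k,n}$ solutions in $\G$, all simple and real.
\end{proposition}

\begin{proposition}\label{P:KP}
Suppose that $W=(t-s_1)\cdots(t-s_d)$ with distinct $s_l$, and let $r=\|I\|$. Then
\[
  |\Delta_I(\tau)|\ \le\ r!\sum_{H\subset\{1,\dots,d\},\ |H|=r}\ \
  \prod_{l\notin H}|\tau-s_l|\,.
\]
\end{proposition}

\begin{proof}
Let $\lambda$ be the partition of $I$, let $\chi^\lambda$ be its character, and
consider the element
\[
  \beta_I\ =\ \sum_{|H|=r}\Bigl(\,\sum_{\pi\in\mathfrak S_H}
     \chi^\lambda(\pi)\,\pi\Bigr)\prod_{l\notin H}(\tau-s_l)
\]
of the group algebra of $\mathfrak S_d$. By \cite[Theorem~1.3(v)]{KP}, applied
after translating $\tau$ to $0$, the $\beta_I$ have a common eigenvector in a
representation of $\mathfrak S_d$ whose eigenvalues are the $\Delta_I(\tau)$, up
to a common factor. This factor is $1$, because $\beta_{I_0}=W(\tau)$ and
$\beta_{I_1}=W'(\tau)$ are not both zero. For an invariant inner product, each
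inner sum acts as $r!/\chi^\lambda(1)$ times an orthogonal projection. The bound
follows.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

The mechanism can be seen for lines in $\R^3$. Let $P$ be a general polynomial of
degree $m$ with $m$ real roots. For small $\eps\ne0$, the curve
$P(v_1)+\eps P(v_2)=0$ has $m(m-1)$ real vertical tangents, one for each choice of
a root of $P$ and a root of $P'$. Its image under
$(v_1,v_2)\mapsto(\eta v_1,\eta^2v_2)$ shrinks towards the origin as $\eta\to0$,
and eventually has $m(m-1)$ real tangents in any given non-horizontal direction.
If four lines with two real transversals are replaced by cylinders over such
curves, then each transversal splits into $(m(m-1))^4$ real tangents. We first
make this splitting precise.

\begin{definition}
Let $Z\subset\G$ be a real subvariety which is smooth at a real point $U$, and let
$Y_\eta$ be real subvarieties of the same dimension, given for small real
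$\eta\neq0$. A \emph{sheet} of $Y_\eta$ along $Z$ at $U$ is a family of complex
submanifolds $\Sigma_\eta$ of a fixed neighborhood of $U$, depending analytically
on $\eta$ near $0$, such that $\Sigma_0$ agrees with $Z$ and, for $\eta\ne0$,
$\Sigma_\eta$ is open in the smooth locus of $Y_\eta$. We say that $Y_\eta$ has
\emph{$\delta$ sheets, $\rho$ of them real}, if it has $\delta$ sheets which are
pairwise disjoint for $\eta\ne0$ and are permuted by complex conjugation with
exactly $\rho$ of them fixed.
\end{definition}

The constant family $Y_\eta=Z$ has one sheet, which is real.

\begin{lemma}\label{L:count}
Suppose that $Z_1,\dots,Z_s$ meet transversally in the isolated real point $U$, and
that $Y_{i,\eta}$ has $\delta_i$ sheets along $Z_i$ at $U$, $\rho_i$ of them real.
Then for small $\eta\neq0$ the $Y_{i,\eta}$ have $\prod\delta_i$ distinct
transversal intersection points tending to $U$, of which exactly $\prod\rho_i$ are
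real.
\end{lemma}

\begin{proof}
By the Implicit Function Theorem, each choice of one sheet for every $i$ gives a
unique intersection point near $U$, and it is transversal. Different choices give
different points. Hence such a point is real exactly when the choice is fixed by
conjugation.
\end{proof}

\begin{lemma}\label{L:sheets}
Let $g_\eta$ be real projective transformations which act in the chart of $I$ by
multiplying each coordinate of $y$ by a positive power of $\eta$ and each
coordinate of $z$ by a nonpositive power. Let $U$ be a real point of $\{y=0\}$ such
that $g_\eta^{-1}U$ tends to the origin as $\eta\to0$. If a real subvariety $Y$ of
codimension $\|I\|$ meets the slice transversally in $\delta$ points, $\rho$ of
them real, then $g_\eta Y$ has $\delta$ sheets along $\{y=0\}$ at $U$, $\rho$ of
them real.
\end{lemma}

\begin{proof}
Write $g_\eta(y,z)=(\eta^\alpha y,\eta^{-\beta}z)$, coordinatewise. Near the
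$\delta$ points, $Y$ consists of disjoint graphs $y=\varphi(z)$ over a polydisc $D$
around $z=0$, and conjugation permutes the graphs as it permutes the points. For
$z$ near $z(U)$ and $\eta$ small we have $\eta^\beta z\in D$. The sheets are
$y=\eta^\alpha\varphi(\eta^\beta z)$.
\end{proof}

To apply this to condition (a) we need complete intersections on which a linear
function has only real critical points. Like Chmutov's nodal hypersurfaces, they
are built from sums of univariate polynomials. For real polynomials
$f_1,\dots,f_c$ in $v_1,\dots,v_\nu$ and $\zeta\in\R^j$, let $M(\zeta)$ be the
manifold of real points at which the equations
\[
   f_1=\dots=f_c=0\,,\qquad v_1=\zeta_1,\ \dots,\ v_j=\zeta_j
\]
hold and have independent differentials. Write $M_j$ for $M(0,\dots,0)$, with $j$
zeros.

\begin{proposition}\label{P:critical}
For every $\mathbf m=(m_1,\dots,m_c)$ and $\nu$ there are real polynomials $f_i$ of
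degree at most $m_i$ such that, for $j=0,\dots,\nu-1$, the function $v_{j+1}$ has
at least $\delta_{\nu-j}(\mathbf m)$ nondegenerate critical points on $M_j$.
\end{proposition}

\begin{proof}
For $c=0$ there is nothing to prove. Given $f_1,\dots,f_c$, we construct a further
polynomial of degree $\mu$. Put
\[
   \gamma_j\ :=\ \sum_{i=0}^{\nu-j}(\mu-1)^i\,\delta_{\nu-j-i}(\mathbf m)\,.
\]
For $j<\nu$ the definition of $\delta$ gives
\begin{equation}\label{E:recursion}
  \gamma_j=\delta_{\nu-j}(\mathbf m)+(\mu-1)\gamma_{j+1}\,,\qquad
  \delta_{\nu-j}(\mathbf m,\mu)=\mu\,\gamma_{j+1}\,.
\end{equation}

The given critical points of $v_{j+1}$ persist on $M(\zeta)$ for small
$\zeta\in\R^j$. After small translations in $v_1,v_2,\dots$, chosen in this order,
their critical values at $\zeta=0$ are nonzero. Choose $P$ of degree $\mu$ with
$\mu$ simple real roots and $P(0)=0$, and let $\Lambda$ be the set of roots of
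$PP'$. We take the roots so small that for all $j<\nu$ and $\zeta\in\Lambda^j$ the
function $v_{j+1}$ has $\delta_{\nu-j}(\mathbf m)$ nondegenerate critical points on
$M(\zeta)$ with values outside $\Lambda$.

Set $G_\nu=0$ and $G_j=P(v_{j+1})+\eps_jG_{j+1}$. We choose nonzero
$\eps_{\nu-1},\dots,\eps_0$ in turn so that
\begin{enumerate}
\item[(i)] $G_j$ has at least $\gamma_j$ nondegenerate critical points on
$M(\zeta)$ for each $\zeta\in\Lambda^j$;
\item[(ii)] $v_{j+1}$ has at least $\mu\gamma_{j+1}$ nondegenerate critical points
on the set of regular zeros of $G_j$ in $M_j$.
\end{enumerate}
Statement (i) holds for $j=\nu$: either $c=0$ and $M(\zeta)$ is a point, or
$\gamma_\nu=0$. Assume (i) for $j+1$. Let $\zeta\in\Lambda^j$ and $a\in\Lambda$,
and let $p$ be one of $\gamma_{j+1}$ nondegenerate critical points of $G_{j+1}$ on
$M(\zeta,a)$. Near $p$, the manifold $M(\zeta)$ has coordinates $(x,w)$ with
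$x=v_{j+1}$.

If $P'(a)=0$, then for $\eps_j=0$ the point $p$ is a simple solution of
\[
   P'(x)+\eps_j\,\partial_xG_{j+1}=0\,,\qquad \partial_wG_{j+1}=0\,.
\]
For small $\eps_j\ne0$ the nearby solution is a nondegenerate critical point of
$G_j$. This gives $(\mu-1)\gamma_{j+1}$ such points. The
$\delta_{\nu-j}(\mathbf m)$ critical points of $v_{j+1}$ with values outside
$\Lambda$ are nondegenerate critical points of $P(v_{j+1})$, and they persist as
well. By~\eqref{E:recursion} this proves (i).

If $P(a)=0$, then for $\eps_j=0$ the point $p$ is a simple solution of
\[
   P(x)+\eps_jG_{j+1}=0\,,\qquad \partial_wG_{j+1}=0\,.
\]
For small $\eps_j\neq0$, the set $\{G_j=0\}$ is a graph $x=x(w)$ at the nearby
solution, which is a critical point of $x(w)$ with invertible Hessian
$-\eps_j\partial_w^2G_{j+1}/\partial_xG_j$. Taking $\zeta=0$ proves (ii).

As $P(0)=0$, the restriction of $G_0$ to $v_1=\dots=v_j=0$ is a nonzero multiple of
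$G_j$. By (ii) and~\eqref{E:recursion} we may take $f_{c+1}=G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Each condition defines a subvariety whose class has the form $\delta\sigma_I$. We
claim that, for any real basis, the condition has a real instance which meets the
slice of $I$ transversally in $\delta$ real points. For (c) take the closure of
$\{y=0\}$.

For (a) we have $I=I_1$. The slice is the pencil of level sets of $v_1$ on the
affine space $B=e_{k+1}+\langle e_0,\dots,e_k\rangle$, where $v_l$ is the
coefficient of $e_{k+1-l}$. Take the polynomials of Proposition~\ref{P:critical}
with $\nu=k+1$, homogenize them to forms of degrees $m_i$ on $V$, and perturb these
to general real forms. The $\delta_{k+1}(\mathbf m)$ real nondegenerate critical
points of $v_1$ persist, and Proposition~\ref{P:polar} gives the claim.

For (b) we have $I=I_r$. Let $Q$ be diagonal with entries $\pm1$, where
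\[
   Q(e_{k-r+2l-1})=1\,,\qquad Q(e_{k-r+2l})=-1\qquad(1\le l\le r)\,.
\]
The other signs are free, so every signature with $p,q\ge r$ occurs. On the slice,
$y$ is a lower triangular $r\times r$ matrix, and the Gram matrix of $Q|_U$ is the
direct sum of an invertible diagonal matrix and $yy^{\mathrm T}-1$. Thus the slice
meets $T_r(Q)$ where $yy^{\mathrm T}=1$, that is, in the $2^r$ diagonal matrices
with entries $\pm1$. Near these points $T_r(Q)$ is defined by the vanishing of a
symmetric $r\times r$ Schur complement, which restricts to $yy^{\mathrm T}-1$ on
the slice. The differential $\dot y\mapsto\dot yy^{\mathrm T}+y\dot y^{\mathrm T}$
is an isomorphism from lower triangular to symmetric matrices. This proves the
claim.

Now let the conditions have classes $\delta_i\sigma_{J_i}$. Choose bases as in
Proposition~\ref{P:vakil}, and let $Y_i$ be the instance just found for the $i$th
basis. In that basis put $g_{i,\eta}e_j=\eta^{-j}e_j$. This multiplies $u_{ab}$ by
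$\eta^{a-b}$, so Lemma~\ref{L:sheets} applies at every real point of the Schubert
cell. By Lemma~\ref{L:count}, the varieties $g_{i,\eta}Y_i$ have
$\int\prod_i\delta_i\sigma_{J_i}$ real transversal intersection points for small
$\eta\ne0$. These persist when we pass to nearby general real translates, and then
they are all the solutions.
\end{proof}

To control the number of real solutions we degenerate the last hypersurface less
strongly, so that different solutions are governed by different pencils.

\begin{lemma}\label{L:pencil}
Let $V=F'\oplus F$ be a real decomposition with $\dim F=n-k$, and let $g_\eta$ act
as $\eta$ on $F'$ and as $1$ on $F$. Let $U\in\G$ be real, with $U\cap F$ spanned
by a real vector $x\ne0$, and let $A\subset F'$ be the projection of $U$. Suppose
that a real hypersurface $Y\subset\G$ meets the pencil of $k$-flats parallel to $A$
in the affine space $x+F'$ transversally in $\delta$ points, $\rho$ of them real.
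Then $g_\eta Y$ has $\delta$ sheets along $\Omega(F)$ at $U$, $\rho$ of them real.
\end{lemma}

\begin{proof}
Choose a real basis with $A=\langle e_0,\dots,e_{k-1}\rangle$,
$F'=\langle e_0,\dots,e_k\rangle$, $e_{k+1}=x$, and
$F=\langle e_{k+1},\dots,e_n\rangle$. The chart of $I_1$ contains $U$. In it,
$\Omega(F)$ is $\{y=0\}$, and the slice is the given pencil. The map $g_\eta$
multiplies $y$ by $\eta$ and each coordinate of $z$ by $1$ or $\eta^{-1}$, and
$g_\eta^{-1}U$ tends to the origin $A+\C x$. Apply Lemma~\ref{L:sheets}.
\end{proof}

From now on $1\le k\le n-2$.

\begin{lemma}\label{L:distinct}
Let $Y_1,\dots,Y_{d-1}\subset\G$ be hypersurfaces. For general $g_i\in GL(V)$ and a
general subspace $F$ of dimension $n-k$, any two distinct
$U,U'\in\bigcap_ig_iY_i$ satisfy $U\cap U'\cap F=0$.
\end{lemma}

\begin{proof}
Fix $U\ne U'$. Each component of the hypersurface $\{g: U\in gY_i\}$ is invariant
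under left multiplication by the stabilizer of $U$, which is connected. The
stabilizers of $U$ and $U'$ are distinct maximal parabolic subgroups, so they
generate $GL(V)$. Hence the hypersurfaces for $U$ and $U'$ share no component, and
$U,U'\in gY_i$ imposes at least two conditions on $g$.

If $e=\dim U\cap U'\ge1$, then $U\cap U'\cap F\neq0$ imposes $k+2-e$ conditions on
$F$. For $e<k$ we have at least $2(d-1)+3$ conditions in all, while the pairs
$(U,U')$ depend on at most $2d$ parameters. For $e=k$ we have at least $2d$
conditions, and the pairs depend on fewer than $2d$ parameters, since a general
pair has $e=\max\{0,2k+1-n\}<k$. So general data admit no such pair.
\end{proof}

\begin{lemma}\label{L:even}
Let $m\ge2$, let $\xi_1,\dots,\xi_M$ be distinct real numbers, and let $R$ be even
with $0\le R\le Mm(m-1)^k$. There is a real polynomial $f(v_1,\dots,v_{k+1},\xi)$
of degree $m$ such that each of the $M$ systems
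\begin{equation}\label{E:crit}
   f=\partial_{v_2}f=\dots=\partial_{v_{k+1}}f=0\,,\qquad\xi=\xi_j\,,
\end{equation}
has $m(m-1)^k$ simple complex solutions, and exactly $R$ of all these are real.
\end{lemma}

\begin{proof}
We use the following observation. Let $E$ be a real polynomial of positive even
degree with positive leading coefficient and only simple real roots. Let
$L_1,\dots,L_b$ be small real numbers such that the sums $E(a)+L_i$, for all $i$
and all roots $a$ of $E'$, are distinct. As $\tau$ increases from $0$ to $\infty$,
the polynomials $E+L_i+\tau$ acquire double roots one at a time. Their total number
of real roots therefore passes from $b\deg E$ to $0$ in steps of $\pm2$, and each
even value is attained for some $\tau$ at which all roots are simple.

Let $P$ be monic of degree $m$ with $m$ simple real roots, such that $P$ has
distinct critical values and so does $P'$. If $m$ is even, put
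\begin{equation}\label{E:evenf}
   f\ =\ P(v_1)+L+\tau\,,\qquad L=\kappa\xi+\sum_{l=2}^{k+1}\eps_lP(v_l)\,,
\end{equation}
with $\kappa,\eps_l$ small and general. Then~\eqref{E:crit} says that
$v_2,\dots,v_{k+1}$ are roots of $P'$ and that $P(v_1)+L+\tau=0$. The observation
applies to $E=P$ and the $M(m-1)^k$ resulting values of $L$.

If $m$ is odd, put $f^0=P(v_1)+\sum_{l=2}^k\eps_lP(v_l)$ with small $\eps_l\neq0$.
The system $f^0=\partial_{v_2}f^0=\dots=\partial_{v_k}f^0=0$ has $m(m-1)^{k-1}$
simple real solutions $(v_1,\dots,v_k)$. Let $L$ be a small general linear form in
$v_1,\dots,v_k,\xi$, and put
\[
   f\ =\ f^0+\eps\bigl(P(v_{k+1})+(L+\tau)v_{k+1}\bigr)\,.
\]
Divide the equation $\partial_{v_{k+1}}f=0$ by $\eps$ and set $\eps=0$.
Then~\eqref{E:crit} becomes the system for $f^0$ together with
$P'(v_{k+1})+L+\tau=0$. By the observation with $E=P'$, we can choose $\tau$ so
that all solutions are simple and exactly $R$ are real. These solutions persist for
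small $\eps\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $m=m_d$, $\delta=m(m-1)^k$, and $M=N/\delta$. By Theorem~\ref{T:general}, using
(b) with $r=1$ for quadrics, there are smooth real hypersurfaces
$X_1,\dots,X_{d-1}$ of the required degrees and signatures, and a real subspace
$F$, such that $T(X_1),\dots,T(X_{d-1})$ and $\Omega(F)$ meet transversally in $M$
real points $U_1,\dots,U_M$. As $U_j$ is a smooth point of $\Omega(F)$, the space
$U_j\cap F$ is spanned by one real vector $x_j$. By Lemma~\ref{L:distinct}, after a
small perturbation no two $x_j$ are proportional.

Choose real linear coordinates $\omega,\xi,\dots$ on $F$, and scale the $x_j$, so
that $\omega(x_j)=1$ and the numbers $\xi_j=\xi(x_j)$ are distinct. Let $f$ be
given by Lemma~\ref{L:even}. The simple solutions of~\eqref{E:crit} are $\delta$
nondegenerate critical points of $v_1$ on the hypersurface $f(v,\xi_j)=0$. If
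$\rho_j$ of them are real, then $\sum_j\rho_j=R$.

Let $F'$ be a real complement of $F$ and $A_j\subset F'$ the projection of $U_j$.
In general real coordinates $v_1,\dots,v_{k+1}$ on $F'$, each $A_j$ is the kernel
of a form $h_j=v_1+\sum_{l\ge2}h_{jl}v_l$. Replacing the coordinates
$v_2,\dots,v_{k+1}$ by large multiples makes all $h_{jl}$ as small as we please.
Let $X$ be defined by a general real form close to $\omega^mf(v/\omega,\xi/\omega)$
in these coordinates. Then $h_j$ has $\delta$ nondegenerate critical points on
$X\cap(x_j+F')$, exactly $\rho_j$ of them real. By Proposition~\ref{P:polar} and
Lemma~\ref{L:pencil}, $T(g_\eta X)$ has $\delta$ sheets along $\Omega(F)$ at $U_j$,
$\rho_j$ of them real.

Set $X_d=g_\eta X$ with $\eta\ne0$ small. Lemma~\ref{L:count} gives $N$ isolated
common tangent $k$-planes, exactly $R$ of them real, and by B\'ezout's theorem
there are no others. As hyperplane at infinity we take a real hyperplane containing
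none of them.

It remains to prescribe the signature of $X_d$ when $m=2$. With $P(v)=v^2-1$, the
homogenization of~\eqref{E:evenf} is
\[
   v_1^2+\sum_{l=2}^{k+1}\eps_lv_l^2+\omega(\kappa\xi+c\,\omega)
\]
for a constant $c$. The last term has signature $(1,1)$. The signs of the $\eps_l$
are free, and before perturbing we may add small multiples of the squares of the
remaining coordinates, with any signs. This yields every signature with $p\ge2$ and
$q\ge1$. Since $p+q\ge4$, these are all indefinite signatures up to the sign of the
form.
\end{proof}

\section{Separated ellipsoids}\label{S:ellipsoids}

A flat can be replaced by a small ellipsoid only if all transversals meet it in
nearly the same point. We arrange this by finding a second Schubert problem with
the same solutions as the one in Proposition~\ref{P:MTV}. By a
\emph{$k$-dimensional moment curve} we mean an image of the curve
$(\tau,\tau^2,\dots,\tau^k,0,\dots,0)$ under an affine automorphism of $\R^n$.

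\begin{proposition}\label{P:cluster}
Let $p_1,\dots,p_d$ be distinct points on a $k$-dimensional moment curve and let
$\eps>0$. There are real $(n{-}k{-}1)$-flats $F_1,\dots,F_d$ such that the
$\Omega(F_i)$ meet transversally in $\#_{k,n}$ real $k$-flats $U_j$, and each
$U_j\cap F_i$ is a single point at distance less than $\eps$ from $p_i$.
\end{proposition}

\begin{proof}
Identify $\R^n$, as an affine space, with the set of real polynomials in $V$ whose
coefficient of $t^k$ is $1$. We can do this so that $p_i=(t-t_i)^k$ for distinct
real $t_i$.

Fix a real polynomial $W_0$ of degree $d$ with distinct nonzero real roots
$s_1,\dots,s_d$. Let $U_j^0$ be the $\#_{k,n}$ real planes with Wronskian $W_0$.
For real $\tau$ near $0$, define $F(\tau)\subset V$ by the $k+1$ independent
equations
\[
  f(\tau)=\dots=f^{(k-1)}(\tau)=0\,,\qquad
  W_0(\tau)f^{(k+1)}(\tau)-W_0'(\tau)f^{(k)}(\tau)=0\,.
\]
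The determinant of these linear forms on a basis of $U$ is the equation of
$\Omega(F(\tau))$. It equals
\[
   W_0(\tau)W'(\tau)-W_0'(\tau)W(\tau)\ =\ W_0(\tau)^2\,(W/W_0)'(\tau)\,.
\]

Consider the $d$ linear forms $W\mapsto(W/W_0)'(\kappa t_i)$ on the polynomials of
degree at most $d$. As $\kappa\to0$, their successive divided differences tend to
nonzero multiples of $(W/W_0)^{(l)}(0)$ for $l=1,\dots,d$. If these limits all
vanish, then $W-cW_0$ is divisible by $t^{d+1}$ for some constant $c$, so $W=cW_0$.
Hence for small $\kappa\ne0$ the $d$ forms are independent. They vanish at $W_0$,
so they span the same space as $W(s_1),\dots,W(s_d)$. By Proposition~\ref{P:MTV},
the varieties $\Omega(F(\kappa t_i))$ meet transversally, exactly in the planes
$U_j^0$.

Since $W_0(\tau)\neq0$, an element of $U_j^0$ is determined by its derivatives of
orders $0,\dots,k$ at $\tau$. The nonzero space $U_j^0\cap F(\tau)$ is therefore
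spanned by the unique element of $U_j^0$ of the form
\[
   (t-\tau)^k+\sum_{l>k}c_{jl}(\tau)(t-\tau)^l\,,
\]
and the $c_{jl}$ are bounded near $\tau=0$. For $\tau=\kappa t_i$, the linear map
$f(t)\mapsto\kappa^{-k}f(\kappa t)$ sends this element to $(t-t_i)^k+O(\kappa)$.
Take $\kappa$ small, and let $F_i$ and $U_j$ be the images of $F(\kappa t_i)$ and
$U_j^0$ under this map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ellipsoids}]
Any $k+1$ of the points $p_i$ in Proposition~\ref{P:cluster} are affinely
independent. So for small $\eps$ the balls of radius $4\eps$ around them are
pairwise disjoint and $(k{-}1)$-separated. We place one ellipsoid in each ball.

Let $S_i$ be the sphere of radius $2\eps$ centered at $U_1\cap F_i$. Every point
$x=U_j\cap F_i$ lies inside $S_i$. Let $F_i'$ be the space of directions orthogonal
to $F_i$. The $(k{+}1)$-flat $x+F_i'$ meets $S_i$ in a sphere of positive radius,
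so each real pencil of parallel $k$-flats in it contains exactly two tangent flats,
both real. These are transversal intersections with $T(S_i)$, which has degree $2$.

The map $g_{i,\eta}$ of Lemma~\ref{L:pencil} is the orthogonal compression towards
$F_i$ by the factor $\eta$. For $0<\eta<1$, the ellipsoid $g_{i,\eta}S_i$ lies in
the $i$th ball and has $n-k-1$ semiaxes $2\eps$ and $k+1$ semiaxes $2\eps\eta$.
These ellipsoids are thus congruent. For small $\eta$, Lemmas~\ref{L:pencil}
and~\ref{L:count} give $2^d\#_{k,n}$ isolated real common tangent $k$-flats, and by
B\'ezout's theorem there are no others.

For the second statement, replace only $F_1,\dots,F_{d-1}$ by ellipsoids. This
gives $2^{d-1}\#_{k,n}$ simple real solutions, which meet $F_d$ within distance
$\eps$ of $p_d$. By Lemma~\ref{L:distinct}, after a small perturbation they meet
$F_d$ in distinct points. Given an even $R$, choose a sphere $S_d$ of radius at
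most $2\eps$, centered at a general point of $F_d$ within distance $\eps$ of $p_d$,
with exactly $R/2$ of these points inside and the others outside. The pencil at an
inside point has two real tangent flats, and the pencil at an outside point has two
nonreal ones. Compressing $S_d$ towards $F_d$ gives exactly $R$ real solutions.
\end{proof}

For $k=1$ a moment curve is a line. The proof then shows that $2n-2$ given open
sets in $\R^n$ contain ellipsoids with the maximal number of real common tangent
lines if and only if some line meets all the sets. We do not know whether the
analogous statement holds for $k\ge2$.

\section{A constructive proof for quadrics in all dimensions}\label{S:explicit}

We finish with explicit quadrics. They are allowed to be singular, and as
in~\cite{ST} a $k$-plane $U$ is called tangent to $Q$ if $\det Q|_U=0$.

\begin{theorem}\label{T:explicit}
Let $t_1,\dots,t_d$ be distinct real numbers with
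$\sum_{l\ne i}|t_i-t_l|^{-1}\le\frac1{10}$ for all $i$, for example $t_i=10di$. On
the polynomials of degree at most $n$ define
\[
   Q_i(f)\ =\ \sum_{j=0}^n w_{ij}\,f^{(j)}(t_i)^2\,,
\]
where the real numbers $w_{ij}$ satisfy
\[
  w_{ik}=1\,,\quad w_{i,k+1}=-1\,,\quad
  |w_{ij}|\ge1\ \ (j<k)\,,\quad |w_{ij}|\le1\ \ (j>k+1)\,.
\]
Then $Q_1,\dots,Q_d$ have exactly $2^d\#_{k,n}$ complex common tangent $k$-planes,
and all of them are real.
\end{theorem}

\begin{proof}
By the Cauchy--Binet formula, $\det Q_i|_U$ divided by $w_{i0}\cdots w_{ik}$ is
\begin{equation}\label{E:q}
   q_i\ =\ W(t_i)^2-W'(t_i)^2+\sum_{\|I\|\ge2}c_{iI}\,\Delta_I(t_i)^2\,,
   \qquad|c_{iI}|\le1\,.
\end{equation}
Let $K=\prod_i[t_i-2,t_i+2]$. Since $|t_i-t_l|\ge10$, these intervals are disjoint.
By Proposition~\ref{P:MTV}, and because $K$ is simply connected, the planes with
Wronskian $W=\prod_l(t-s_l)$ for $s\in K$ form $\#_{k,n}$ disjoint continuous
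families $U_j(s)$ of real planes. On each family, with $W$ monic, $q_i$ is a
continuous real function of $s$.

Fix $i$ and put
\[
  u=|t_i-s_i|\,,\qquad \Pi=\prod_{l\ne i}|t_i-s_l|\,,\qquad
  \theta=\sum_{l\ne i}|t_i-s_l|^{-1}\,.
\]
Then $u\le2$, and $\theta\le\frac18$ because $|t_i-s_l|\ge\frac45|t_i-t_l|$. We
have $|W(t_i)|=u\Pi$, and $|W'(t_i)|$ lies between $(1-u\theta)\Pi$ and
$(1+u\theta)\Pi$. For $\|I\|=r\ge2$, split the sum in Proposition~\ref{P:KP}
according to whether $i\in H$. The $r$th elementary symmetric function of
nonnegative numbers with sum $\theta$ is at most $\theta^r/r!$, so
\[
   |\Delta_I(t_i)|\ \le\ (r\theta^{r-1}+u\theta^r)\,\Pi
   \ \le\ \bigl(r+\tfrac14\bigr)8^{1-r}\,\Pi\,.
\]
There are at most $2^{r-1}$ partitions of $r$. Hence the sum in~\eqref{E:q} has
absolute value at most
\[
   \Pi^2\sum_{r\ge2}\bigl(r+\tfrac14\bigr)^2\,32^{1-r}\ <\ \tfrac15\,\Pi^2\,.
\]
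It follows that
\begin{equation}\label{E:signs}
\begin{aligned}
   q_i/\Pi^2&<-1+\tfrac15<0&&\text{if }s_i=t_i\,,\\
   q_i/\Pi^2&>4-\tfrac{25}{16}-\tfrac15>0&&\text{if }s_i=t_i\pm2\,.
\end{aligned}
\end{equation}

The hyperplanes $s_i=t_i$ cut $K$ into $2^d$ cubes. On each of them, $q_i$ has
opposite signs on the two facets where $s_i$ is constant. By the
Poincar\'e--Miranda theorem, $q_1,\dots,q_d$ have a common zero in the interior of
each cube, for each of the $\#_{k,n}$ families. As a plane determines its
Wronskian up to a factor, we obtain $2^d\#_{k,n}$ distinct real common tangent
planes.

Suppose that there were also a nonreal one, $U$. The space of real quadratic forms
in the Pl\"ucker coordinates vanishing at $U$ contains $q_1,\dots,q_d$, and its only
common zeros are $U$ and $\overline U$. So $d$ general members of this space have
finitely many common zeros on $\G$. If we choose them close to $q_1,\dots,q_d$,
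then they have the signs in~\eqref{E:signs}, by compactness. They therefore have
$2^d\#_{k,n}$ real common zeros in addition to $U$, contrary to B\'ezout's theorem.

Thus all common tangent planes are real. A complex variety of positive dimension
has nonreal points, so there are finitely many, and by B\'ezout's theorem their
number is $2^d\#_{k,n}$.
\end{proof}

This settles the question of signatures for singular quadrics as well.

\begin{corollary}
Prescribe a rank and a signature for each of $d$ real quadratic forms on $V$. The
forms can be chosen to have exactly $2^d\#_{k,n}$ common tangent $k$-planes, all
real, if and only if each is indefinite and has rank at least $k+2$.
\end{corollary}

\begin{proof}
For sufficiency take $w_{ij}\in\{0,1,-1\}$ in Theorem~\ref{T:explicit}. Conversely,
if there are exactly $2^d\#_{k,n}$ solutions, then all are simple. If $Q$ is
semidefinite, then $\det Q|_U$ does not change sign on real planes. If $Q$ has rank
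at most $k+1$, then $\det Q|_U$ is a constant times the square of a linear form in
the Pl\"ucker coordinates. In both cases its differential vanishes at every real
zero, so no real solution is simple.
\end{proof}

\end{document}
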